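\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\let\ge\geqslant
\let\le\leqslant
\newtheorem{TM}{Theorem}[section]
\newtheorem{PROP}[TM]{Proposition}
\newtheorem{LM}[TM]{Lemma}
\newtheorem{COR}[TM]{Corollary}
\numberwithin{equation}{section}

\title[Subordinate random walks without scaling]{Transition probability estimates for subordinate random walks without scaling conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global two-sided estimates for the transition probabilities of the random walk on $\Z^d$ that is subordinated to the simple random walk by an arbitrary non-linear Bernstein function $\phi$. Neither scaling nor completeness of $\phi$ is assumed. The two bounds differ by a dilation of the space variable which depends only on $d$, and which cannot be avoided in a radial estimate when $d\ge2$. Away from the diagonal the estimate consists of a Gaussian term and of terms describing $k$ jumps of equal length. For complete Bernstein functions only $k=1$ is needed. The tools are an exponential change of measure and a tail inequality for sums of independent random variables.
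\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to estimate, at all times and at all points, the transition probabilities of every subordinate random walk on $\Z^d$. These walks were introduced by Bendikov and Saloff-Coste \cite{BSC}. Their jumps may have slowly varying, polynomial or exponentially small tails, and the type of decay may change from one scale to another.

Let $P$ be the transition operator of the simple random walk $S_n$, and let $\phi$ be a Bernstein function with $\phi(0)=0$ and $\phi(1)=1$. The subordinate walk $S_n^\phi$ has transition operator $I-\phi(I-P)$, and we write $p^\phi(n,x)=\bbP(S_n^\phi=x)$ for the walk started at the origin. Cygan and \v{S}ebek \cite{CS} considered complete Bernstein functions such that, for some $0<\alpha_*\le\alpha^*<1$,
\begin{equation}\label{eq:scaling}
c_*A^{\alpha_*}\le \frac{\phi(A\lambda)}{\phi(\lambda)}\le c^*A^{\alpha^*},\qquad 0<\lambda\le A\lambda\le1,
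\end{equation}
and they proved that
\begin{equation}\label{eq:CS}
p^\phi(n,x)\asymp\min\Big\{\big(\phi^{-1}(n^{-1})\big)^{d/2},\ \frac{n\,\phi(|x|^{-2})}{|x|^d}\Big\}.
\end{equation}

We remove all of these hypotheses. The only excluded function is $\phi(\lambda)=\lambda$, which gives the periodic walk $S_n$ itself. We set
\[
a_m=\frac{|\phi^{(m)}(1)|}{m!},\qquad \psi(\lambda)=-\log\big(1-\phi(1-e^{-\lambda})\big),\qquad \kappa=1\wedge\frac{a_2}{a_1},
\]
and we use the Gaussian profiles
\[
w(s,r)=e^{-r^2/s}\one_{\{s\ge r\}},\qquad g(s,r)=s^{-d/2}w(s,r).
\]
Let $\Lambda_n=\{s>0: n\psi'(1/s)\ge s\}$ and
\begin{equation}\label{eq:pi}
\pi_n(s)=e^{-n\psi(1/s)}\times
\begin{cases}
1,& s\in\Lambda_n,\\[2pt]
\displaystyle\max_{1\le k\le n}\Big(\frac nk\,e^{\psi(1/s)}\sum_{m\ge s/k}a_me^{-m/s}\Big)^k,& s\notin\Lambda_n.
\end{cases}
\end{equation}
Our main result is that for all $n\in\N$ and $x\in\Z^d$
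\begin{equation}\label{eq:main}
p^\phi(n,x)\simeq\int_0^\infty g(s,|x|)\,\pi_n(s)\,\frac{ds}{s},
\end{equation}
see Theorems \ref{tm:lower} and \ref{tm:upper}. Here $p^\phi(n,x)\simeq F(|x|)$ means that
\[
c\,\kappa\,F(A|x|)\le p^\phi(n,x)\le C\,F(|x|/A),
\]
where $c$, $C$ and $A$ depend \emph{only on the dimension}. The factor $\kappa$ accounts for the periodicity of $S_n$.

Away from the diagonal the estimate takes a closed form. Let $j(r)=\sum_{m\ge1}a_mg(m,r)$, so that $p^\phi(1,x)\simeq j(|x|)$, and let
\begin{equation}\label{eq:Q}
q_k(r)=\frac nk\Big(\frac rk\Big)^dj\Big(\frac rk\Big),\qquad Q_n(r)=\max_{1\le k\le n}\Big(\frac12\wedge q_k(r)\Big)^k.
\end{equation}
If $x\ne0$, $n\phi(|x|^{-2})\le1$ and $b=n\phi'(|x|^{-2})$, then for every $\phi$
\begin{equation}\label{eq:off}
p^\phi(n,x)\simeq|x|^{-d}\big(w(b,|x|)+Q_n(|x|)\big),
\end{equation}
where the dilation does not act on $b$. The $k$th term in $Q_n$ corresponds to reaching $x$ by $k$ jumps of length $|x|/k$. For every complete Bernstein function one jump suffices, and in the same region
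\begin{equation}\label{eq:offCBF}
p^\phi(n,x)\simeq|x|^{-d}w(b,|x|)+n\,j(|x|),
\end{equation}
see Theorem \ref{tm:off}. A global version of \eqref{eq:offCBF} is given in Theorem \ref{tm:CBF}. For general Bernstein functions \eqref{eq:offCBF} is false.

One would like to replace $\simeq$ by $\asymp$. In general this is impossible: for $d\ge2$ there is a $\phi$ for which $p^\phi(1,x)$ is not comparable to any function of $|x|$. We do not identify the direction-dependent rates of decay that occur in such cases. We do, however, determine all $\phi$ for which
\begin{equation}\label{eq:sharp}
p^\phi(n,x)\asymp n\int_0^{1\wedge|x|^{-2}}\lambda^{d/2}\phi'(\lambda)\big(1-\phi(\lambda)\big)^{n-1}d\lambda,
\end{equation}
see Theorem \ref{tm:sharp}. This class contains all functions satisfying \eqref{eq:scaling}, for which \eqref{eq:sharp} reduces to \eqref{eq:CS}. It also contains slowly varying functions such as $\log2/\log(1+1/\lambda)$.

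We now compare these results with earlier work. Estimates of the form \eqref{eq:CS} for long range walks go back to Bass and Levin \cite{BL} and to Murugan and Saloff-Coste \cite{MSC}. The closest result is due to Grzywny and Trojan \cite{GT}. They dispensed with completeness, treated general state spaces, and showed that \eqref{eq:CS} is equivalent to the scaling condition. Thus a different formula is needed outside \eqref{eq:scaling}. For slowly varying $\phi$, return probabilities were estimated up to constants in the exponent by Saloff-Coste and Zheng \cite{SZ}.

More is known in continuous time. Mimica \cite{Mim} obtained a Gaussian term plus a one-jump term for subordinate Brownian motions, under scaling conditions on $\phi(\lambda)-\lambda\phi'(\lambda)$. Jump kernels with general polynomial decay are treated in \cite{BKKL,CKSV} and, most recently, by Chen, Dai and Wang \cite{CDW}. Kernels of exponential type are treated in \cite{CKK}, and certain slowly varying exponents in \cite{GRT}. Several of these papers allow kernels that are merely comparable to a given one, which our method does not. Each of them prescribes the type of decay of the jumps, and we know of no earlier two-sided estimate that covers all Bernstein functions, or all complete ones.

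The article is arranged as follows. In Section \ref{sec:prel} we reduce the problem to the random time that defines $S^\phi_n$, and we prove a tail inequality for sums of independent variables. Tail estimates up to a dilation were developed by Hahn and Klass \cite{HK} and by Hitczenko and Montgomery-Smith \cite{HM}, see also Lata{\l}a \cite{Lat}. Our inequality is a variant of theirs, and its proof follows their scheme of truncation followed by an exponential bound. In Sections \ref{sec:lower} and \ref{sec:upper} we apply it after an exponential change of measure, a device used for non-decreasing walks by Jain and Pruitt \cite{JP}. The measure is changed separately at each scale, and this is what makes scaling assumptions unnecessary. Section \ref{sec:off} contains the proofs of \eqref{eq:off} and \eqref{eq:offCBF}, and Section \ref{sec:sharp} deals with \eqref{eq:sharp}. In Section \ref{sec:ex} we give examples and extend \eqref{eq:main} to graphs and to all subordinate Brownian motions.

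\subsection*{Notation}
The letters $c,C,c_1,c_2,\dots$ stand for positive constants, and $c,C$ may change from line to line. Outside Sections \ref{sec:sharp} and \ref{sec:ex} they depend only on $d$, unless we say otherwise. The relation $f\asymp h$ means $cf\le h\le Cf$. We write $\wedge$ and $\vee$ for the minimum and the maximum, and $\E[X;E]=\E[X\one_E]$. We agree that $0^0=1$ and $w(0,r)=0$.

\section{Preliminaries}\label{sec:prel}

By \cite[Thm.~3.2]{SSV} we have $\phi(\lambda)=\ell\lambda+\int_{(0,\infty)}(1-e^{-\lambda t})\mu(dt)$ with $\ell\ge0$, and $\mu\ne0$ because $\phi$ is not linear. The function $\phi$ is called complete if $\mu$ has a completely monotone density. The numbers
\begin{equation}\label{eq:am}
a_m=\ell\,\one_{\{m=1\}}+\frac1{m!}\int_{(0,\infty)}t^me^{-t}\mu(dt),\qquad m\in\N,
\end{equation}
are positive and add up to one. Let $R,R_1,R_2,\dots$ be independent variables with $\bbP(R=m)=a_m$, independent of the simple random walk, and let $\tau_n=R_1+\dots+R_n$, $\tau_0=0$. Then $S_n^\phi=S_{\tau_n}$, see \cite{BSC}. Hence $p^\phi(n,x)=\E\,p(\tau_n,x)$, where $p(m,x)=\bbP(S_m=x)$. For $\lambda\in(0,1]$ we have
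\begin{equation}\label{eq:gen}
\E(1-\lambda)^{\tau_n}=(1-\phi(\lambda))^n,\qquad \E\big[\tau_n(1-\lambda)^{\tau_n-1}\big]=n\phi'(\lambda)(1-\phi(\lambda))^{n-1}.
\end{equation}
In particular $\E e^{-\lambda\tau_n}=e^{-n\psi(\lambda)}$.

For $s>0$ let $\bbP_s$ be the measure with density $e^{n\psi(1/s)-\tau_n/s}$ with respect to $\bbP$. Under $\bbP_s$ the variables $R_1,\dots,R_n$ are still independent and identically distributed, and $\E_s\tau_n=n\psi'(1/s)$. Therefore $\Lambda_n=\{s:\E_s\tau_n\ge s\}$ and
\begin{equation}\label{eq:pi2}
\pi_n(s)=e^{-n\psi(1/s)}\max_{1\le k\le n}\Big(\frac nk\,\bbP_s(R_1\ge s/k)\Big)^k,\qquad s\notin\Lambda_n.
\end{equation}
By Markov's inequality, the expression in brackets is at most $\E_s\tau_n/s<1$. In this form $\Lambda_n$ and $\pi_n$ are defined for any non-negative variable $R$, with $\psi(\lambda)=-\log\E e^{-\lambda R}$.

\subsection{Auxiliary results}
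The function $w(s,r)$ is non-decreasing in $s$ and non-increasing in $r$, and
\begin{equation}\label{eq:w}
w(As,Ar)=w(s,r)^A\le w(s,r),\qquad A\ge1.
\end{equation}
We take for granted the Gaussian estimates for $S_n$, see \cite[Ch.~6]{Bar}. They state that there are $c_0,C_0>0$ and $A\ge1$ such that for $m\in\N$ and $x\in\Z^d$
\begin{equation}\label{eq:gauss}
p(m,x)\le C_0\,g(m,|x|/A),\qquad p(m,x)+p(m+1,x)\ge c_0\,g(m,A|x|).
\end{equation}
We fix $A_0=2A$ for the rest of the paper.

\begin{LM}\label{lm:red}
For all $n\in\N$ and $x\in\Z^d$,
\[
c\,\kappa\,\E\,g(\tau_n,A_0|x|)\le p^\phi(n,x)\le C\,\E\,g(\tau_n,|x|/A_0).
\]
\end{LM}
\begin{proof}
The upper bound is immediate from \eqref{eq:gauss}. For $m\ge2$, formula \eqref{eq:am} and the Cauchy--Schwarz inequality give
\[
a_m^2\le\frac{m+1}{m}\,a_{m-1}a_{m+1}\le(a_{m-1}+a_{m+1})^2.
\]
If we put $a_m=0$ for $m\le0$, then $\kappa a_m\le a_{m-1}+a_{m+1}$ for all $m\in\Z$. Convolving with the law of $\tau_{n-1}$, we find that $t_m=\bbP(\tau_n=m)$ satisfies $\kappa t_m\le t_{m-1}+t_{m+1}$.

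Let $\eta_m=\frac{c_0}2g(m,A_0|x|)$. By \eqref{eq:w} and \eqref{eq:gauss} we have $p(m,x)+p(m+1,x)\ge2\eta_m$ for $m\ge1$, and $p(m-1,x)+p(m,x)\ge2\eta_m$ for $m\ge2$. So if $p(m,x)<\eta_m$, then $p(m+1,x)\ge\eta_m$, and also $p(m-1,x)\ge\eta_m$ when $m\ge2$. Since $t_0=0$, in every case
\[
\kappa\,t_m\eta_m\le\sum_{|i-m|\le1}t_i\,p(i,x).
\]
It remains to sum over $m\ge1$.
\end{proof}

As $R_1,\dots,R_n$ are exchangeable, for every $f\ge0$ we have
\begin{equation}\label{eq:size}
\E[\tau_nf(\tau_n)]=n\,\E[Rf(R+\tau_{n-1})].
\end{equation}
This identity isolates the contribution of a single jump, which we denote by
\[
J_n(r)=n\sum_{m\ge1}a_m\,g(m,r)\,e^{-(n-1)\psi(1/m)}.
\]

\begin{LM}\label{lm:one}
For all $n\in\N$ and $r\ge0$ we have $J_n(r)\le C\,\E\,g(\tau_n,r)$.
\end{LM}
\begin{proof}
For $t\ge0$,
\[
\frac{m}{m+t}\,g(m+t,r)\ge g(m,r)\Big(1+\frac tm\Big)^{-d/2-1}\ge c\,g(m,r)\,e^{-t/m}.
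\]
We apply \eqref{eq:size} with $f(s)=g(s,r)/s$.
\end{proof}

Completeness of $\phi$ enters only through the next lemma. For the role of log-convex tails in moment inequalities, see \cite{HMO}.

\begin{LM}\label{lm:convex}
Let $\phi$ be complete, $z\in(0,1)$, and let $f(y)$ be a constant multiple of $\E[z^R;R\ge y]$. Then for $k\in\N$ and $s\ge k$
\[
f(3s/k)^k\le f(s)\,f(s/k)^{k-1}.
\]
\end{LM}
\begin{proof}
The density of $\mu$ has the form $\int e^{-tv}\nu(dv)$, so $a_m=\ell\one_{\{m=1\}}+\int(1+v)^{-m-1}\nu(dv)$. Thus $a_m=\int_{[0,1]}t^{m-1}\varsigma(dt)$ for a measure $\varsigma$, and for $l\in\N$
\[
\E[z^R;R\ge l]=\int_{[0,1]}\frac{t^{l-1}z^l}{1-tz}\,\varsigma(dt).
\]
By H\"older's inequality, $f$ is log-convex on $\N$. Put $m_1=\lceil3s/k\rceil$, $m_2=\lceil s/k\rceil\le2s/k$ and $m_3=km_1-(k-1)m_2\ge s$. Then $f(m_1)^k\le f(m_3)f(m_2)^{k-1}$. This proves the lemma, because $f(y)=f(\lceil y\rceil)$ and $f$ is non-increasing.
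\end{proof}

\subsection{Estimates for sums of independent variables}

\begin{TM}\label{tm:tail}
Let $\xi,\xi_1,\dots,\xi_n$ be independent, identically distributed and non-negative. Put $T=\xi_1+\dots+\xi_n$ and
\[
\Theta(s)=\max_{1\le k\le n}\Big(1\wedge\frac nk\,\bbP(\xi\ge s/k)\Big)^k,\qquad s>0.
\]
Then $\bbP(T\ge s)\ge\Theta(s)/2$. If $\E T\le s$, then $\bbP(T\ge16s)\le3\,\Theta(s)$.
\end{TM}
\begin{proof}
Fix $k$ and let $\vartheta=1\wedge\frac nk\bbP(\xi\ge s/k)$. The number of $i$ with $\xi_i\ge s/k$ stochastically dominates a binomial variable with parameters $(n,\vartheta k/n)$. Such a variable arises from a binomial $(n,k/n)$ variable if each success is kept with probability $\vartheta$. The binomial $(n,k/n)$ law has median $k$, see \cite{KB}. Hence $\bbP(T\ge s)\ge\vartheta^k/2$.

For the upper bound we rescale so that $s=1$. If $\Theta(1)=0$, then $\xi<1/n$ almost surely and there is nothing to prove. The case $\Theta(1)\ge1/e$ is also trivial. So let $\Theta(1)=e^{-L}$ with $1<L<\infty$. Then
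\begin{equation}\label{eq:L}
n\,\bbP(\xi\ge1/k)\le ke^{-L/k},\qquad 1\le k\le n.
\end{equation}
In particular $\bbP(\max_i\xi_i\ge1)\le e^{-L}$. Let $N=n\wedge\lfloor L\rfloor$. Let $T'$ be the sum of those $\xi_i$ that are smaller than $1/N$, and $T''$ the sum of those that lie in $[1/N,1)$. It is enough to show that $\bbP(T'\ge4)\le e^{-L}$ and $\bbP(T''\ge12)\le e^{-L}$.

If $N=n$, then $T'\le1$. Otherwise $N=\lfloor L\rfloor$. Since $e^y\le1+2y$ on $[0,1]$, we have $\E e^{NT'}\le e^{2N\E T}\le e^{2N}$, and so $\bbP(T'\ge4)\le e^{-2N}\le e^{-L}$.

Next, let $y\in[1/N,1)$. The integer $k=\lceil1/y\rceil$ satisfies $k\le N$ and $y/2\le1/k\le y$. By \eqref{eq:L}, $n\,\bbP(\xi\ge y)\le Ne^{-Ly/2}$. With $\theta=L/4$ we obtain
\begin{align*}
\log\E e^{\theta T''}&\le n\,\E\big[e^{\theta\xi}-1;\ 1/N\le\xi<1\big]\\
&\le e^{\theta/N}n\,\bbP(\xi\ge1/N)+\int_{1/N}^1\theta e^{\theta y}\,n\,\bbP(\xi\ge y)\,dy\le2N\le2L.
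\end{align*}
Therefore $\bbP(T''\ge12)\le e^{-3L+2L}=e^{-L}$.
\end{proof}

\section{Lower bound}\label{sec:lower}

In this section we prove the lower half of \eqref{eq:main}. We denote
\[
F_n(r)=\int_0^\infty g(s,r)\,\pi_n(s)\,\frac{ds}s.
\]

\begin{TM}\label{tm:lower}
For every non-linear Bernstein function $\phi$ with $\phi(0)=0$, $\phi(1)=1$, and for all $n\in\N$ and $x\in\Z^d$,
\[
p^\phi(n,x)\ge c\,\kappa\,F_n(2A_0|x|).
\]
\end{TM}

With a view to Section \ref{sec:ex}, we first prove a more general statement. A pair $(v,W)$ of non-negative functions on $(0,\infty)$ is called \emph{admissible} if $W$ is non-decreasing, $v$ is non-increasing, and $v(s)\le Dv(2s)$ for some $D\ge1$ and all $s>0$.

\begin{PROP}\label{prop:lower}
Let $R$ be any non-negative variable and let $(v,W)$ be admissible. Then
\[
\int_0^\infty v(s)W(s/2)\,\pi_n(s)\,\frac{ds}s\le C_D\,\E[v(\tau_n)W(\tau_n);\ \tau_n>0],
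\]
where $C_D$ depends only on $D$.
\end{PROP}
\begin{proof}
We first show that for every $s>0$
\begin{equation}\label{eq:pointL}
\pi_n(s)\le2\,\E\big[e^{-\tau_n/2s};\ \tau_n\ge s/2\big].
\end{equation}
If $s\in\Lambda_n$, then $\E_s[\tau_n/s;\ \tau_n\ge s/2]\ge1/2$. Multiplying by $2e^{-n\psi(1/s)}$ gives
\[
\pi_n(s)\le2\,\E\big[(\tau_n/s)e^{-\tau_n/s};\ \tau_n\ge s/2\big],
\]
and we use $ye^{-y}\le e^{-y/2}$. If $s\notin\Lambda_n$, then \eqref{eq:pi2} and Theorem \ref{tm:tail}, applied under $\bbP_s$, yield
\[
\pi_n(s)\le2e^{-n\psi(1/s)}\bbP_s(\tau_n\ge s)=2\,\E\big[e^{-\tau_n/s};\ \tau_n\ge s\big].
\]
Thus \eqref{eq:pointL} holds.

For $0<s\le2t$ we have $W(s/2)\le W(t)$ and $v(s)\le D(1\vee t/s)^{\log_2D}v(t)$. By \eqref{eq:pointL}, Tonelli's theorem and the substitution $y=\tau_n/s$, the integral in the statement is at most
\[
2D\,\E[v(\tau_n)W(\tau_n);\ \tau_n>0]\int_{1/2}^\infty(1\vee y)^{\log_2D}e^{-y/2}\,\frac{dy}y.\qedhere
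\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:lower}]
We combine Lemma \ref{lm:red} with Proposition \ref{prop:lower} for $v(s)=s^{-d/2}$ and $W(s)=w(s,A_0|x|)$. By \eqref{eq:w}, $W(s/2)\ge w(s,2A_0|x|)$.
\end{proof}

\section{Upper bound}\label{sec:upper}

\subsection{General Bernstein functions}

\begin{TM}\label{tm:upper}
Under the assumptions of Theorem \ref{tm:lower}, for all $n\in\N$ and $x\in\Z^d$,
\[
p^\phi(n,x)\le C\,F_n\big(|x|/(32A_0)\big).
\]
\end{TM}

\begin{PROP}\label{prop:upper}
Let $R$ be any non-negative variable and let $(v,W)$ be admissible. Then, with an absolute constant $C$,
\[
\E[v(\tau_n)W(\tau_n);\ \tau_n>0]\le C\int_0^\infty v(s)W(32s)\,\pi_n(s)\,\frac{ds}s.
\]
\end{PROP}
\begin{proof}
By the definition of $\bbP_s$,
\[
\bbP(16s\le\tau_n\le32s)\le e^{32}e^{-n\psi(1/s)}\,\bbP_s(\tau_n\ge16s)\le3e^{32}\pi_n(s).
\]
The last inequality is trivial for $s\in\Lambda_n$. For $s\notin\Lambda_n$ we have $\E_s\tau_n<s$, and it follows from Theorem \ref{tm:tail} applied under $\bbP_s$. Moreover, for every $t>0$,
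\[
v(t)W(t)\log2\le\int_0^\infty v(s)W(32s)\,\one_{\{16s\le t\le32s\}}\,\frac{ds}s.
\]
We put $t=\tau_n$ and take expectations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:upper}]
We use Lemma \ref{lm:red}, Proposition \ref{prop:upper} with $v(s)=s^{-d/2}$ and $W(s)=w(s,|x|/A_0)$, and then \eqref{eq:w}.
\end{proof}

\subsection{Complete Bernstein functions}
For this class the maximum over $k$ disappears from the global estimate.

\begin{TM}\label{tm:CBF}
Suppose in addition that $\phi$ is complete. Then for all $n\in\N$ and $x\in\Z^d$
\[
p^\phi(n,x)\simeq\int_{\Lambda_n}g(s,|x|)\,e^{-n\psi(1/s)}\,\frac{ds}s+J_n(|x|).
\]
\end{TM}
\begin{proof}
The lower bound follows from Theorem \ref{tm:lower} and Lemmas \ref{lm:red} and \ref{lm:one}.

Let $s\notin\Lambda_n$ and $f(y)=\bbP_s(R_1\ge y)$. Then $n\le\E_s\tau_n<s$, and $\frac nkf(s/k)\le1$ by Markov's inequality. Theorem \ref{tm:tail} at the level $3s$ and Lemma \ref{lm:convex} give
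\[
\bbP_s(\tau_n\ge48s)\le3\max_{k\le n}\Big(\frac nkf(3s/k)\Big)^k\le3\max_{k\le n}\frac nkf(s)\Big(\frac nkf(s/k)\Big)^{k-1}\le3nf(s).
\]
Hence for all $s>0$
\[
\bbP(48s\le\tau_n\le96s)\le C\Big(e^{-n\psi(1/s)}\one_{\Lambda_n}(s)+ne^{-(n-1)\psi(1/s)}\sum_{m\ge s}a_me^{-m/s}\Big).
\]
For $48s\le t\le96s$ we have $g(t,96r)\le g(s,r)$. As in Proposition \ref{prop:upper}, we multiply by $g(s,r)$ and integrate against $ds/s$ to bound $\E\,g(\tau_n,96r)$. The first term gives the integral over $\Lambda_n$. Since $\psi$ is increasing, the second term gives at most
\[
Cn\sum_{m\ge1}a_mw(m,r)e^{-(n-1)\psi(1/m)}\int_0^ms^{-d/2}e^{-m/s}\,\frac{ds}s\le CJ_n(r).
\]
An application of Lemma \ref{lm:red} completes the proof.
\end{proof}

\section{Off-diagonal bounds}\label{sec:off}

We now establish \eqref{eq:off} and \eqref{eq:offCBF}. Recall that $q_k$ and $Q_n$ were defined in \eqref{eq:Q}.

\begin{TM}\label{tm:off}
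There is $A\ge1$, depending only on $d$, with the following property. If $r=|x|\ge1$, $n\phi(r^{-2})\le1$ and $b=n\phi'(r^{-2})$, then
\[
c\,\kappa\big(w(b,Ar)+Q_n(Ar)\big)\le r^dp^\phi(n,x)\le C\big(w(b,r/A)+Q_n(r/A)\big).
\]
If $\phi$ is complete, the same holds with $q_1$ in place of $Q_n$.
\end{TM}

The Gaussian term comes from the following lemma.

\begin{LM}\label{lm:G}
Let $u\ge1$, $n\phi(1/u)\le1$ and $b=n\phi'(1/u)$. Then
\[
\E\big[\tau_n^{-d/2};\ \tau_n\ge b/6\big]\ge c\,b\,u^{-d/2-1}.
\]
\end{LM}
\begin{proof}
Let $z=1-1/u$. By \eqref{eq:gen}, $\E[\tau_nz^{\tau_n-1}]\ge b(1-1/n)^{n-1}\ge b/e$. Consequently $\E[\tau_nz^{\tau_n-1};\ \tau_n\ge b/6]\ge b/6$. Finally, $mz^{m-1}\le e\,me^{-m/u}\le Cu^{d/2+1}m^{-d/2}$ for all $m\in\N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:off}]
Let $u=r^2$ and $z=1-1/u$. For $D>0$ and $\varepsilon\in(0,1)$ we put
\[
Q_n^{D,\varepsilon}(\rho)=\max_{1\le k\le n}\big(\varepsilon\wedge Dq_k(\rho)\big)^k.
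\]
By Lemma \ref{lm:absorb} of the Appendix, the values of $D$ and $\varepsilon$ are irrelevant up to a dilation. For $\rho\ge1$ we have $\rho^dg(m,\rho)\le C(1\wedge m/\rho^2)\le C(1-(1-\rho^{-2})^m)$. Thus $q_1(\rho)\le Cn\phi(\rho^{-2})$, and therefore
\begin{equation}\label{eq:q1}
q_1(\rho)\le C\big(\tfrac12\wedge q_1(\rho)\big)\le CQ_n(\rho),\qquad \rho\ge r.
\end{equation}

\smallskip\noindent\textit{Lower bound.} Put $t=A_0r$ and $G=\E\,g(\tau_n,t)$, so that $p^\phi(n,x)\ge c\kappa G$. By Lemma \ref{lm:G}, \eqref{eq:w} and the inequality $b/u\ge e^{-u/b}$,
\[
r^dG\ge c\,w(b/6,t)\,b/u\ge c\,w(b,6t)\,e^{-r^2/b}\ge c\,w(b,7t).
\]
Let $\rho=2t$ and $U=\rho^2$. We claim that for some $c_1\in(0,1)$
\begin{equation}\label{eq:claim}
\big(c_1(1\wedge q_k(\rho)/2)\big)^k\le C\rho^dG,\qquad 1\le k\le n.
\end{equation}
For $n=1$ this is clear, since $G=j(t)\ge j(\rho)$. Let $n\ge2$. Then
\begin{equation}\label{eq:quarter}
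e^{-n\psi(1/U)}\ge(1-\phi(1/u))^n\ge1/4.
\end{equation}
We write $q_k(\rho)=q'+q''$, where $q'$ and $q''$ collect the terms of $j(\rho/k)$ with $m\le U$ and with $m>U$, respectively. By \eqref{eq:quarter} and Lemma \ref{lm:one},
\[
q''\le n\rho^d\sum_{m>U}a_mm^{-d/2}\le C\rho^dJ_n(t)\le C\rho^dG.
\]
This proves \eqref{eq:claim} when $q''\ge q'$. To handle $q'$, we note that $(\rho/k)^dg(m,\rho/k)\le Cw(m,t/k)$ and that $\bbP_U(R_1=m)\ge a_m/e$ for $m\le U$. Hence $q'\le C\frac nk\E_Uw(R_1,t/k)$. We now use the bound $s^{-d/2}\ge c\rho^{-d}e^{-s/U}$, then \eqref{eq:quarter}, and then Lemma \ref{lm:block} of the Appendix under $\bbP_U$. We get
\[
\rho^dG\ge c\,e^{-n\psi(1/U)}\,\E_Uw(\tau_n,t)\ge c\,\big(c_1(1\wedge q')\big)^k,
\]
which proves \eqref{eq:claim} when $q'\ge q''$.

Thus $Q_n^{c_1/2,c_1}(\rho)\le C\rho^dG$. Lemma \ref{lm:absorb} gives $Q_n(Ar)\le Cr^dG$ for every sufficiently large $A$, with $C$ depending on $A$. By \eqref{eq:q1}, also $q_1(Ar)\le Cr^dG$.

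\smallskip\noindent\textit{Upper bound.} From now on $\rho=r/(64A_0)$. Let $\xi_i=R_i\one_{\{R_i\le u\}}$, and let $T$ and $\Theta$ be as in Theorem \ref{tm:tail}. Since $z^{m-1}\ge1/e$ for $m\le u$ and $b=n\E[Rz^{R-1}]$, we have $\E T\le eb$. If some $R_i$ exceeds $u$, we bound $g(\tau_n,\cdot)$ by $R_i^{-d/2}$. Otherwise $\tau_n=T$, and we use $g(s,64\rho)\le Cr^{-d}w(s,32\rho)$. As $n\E[R^{-d/2};R>u]\le e\,nj(r)$, Lemma \ref{lm:red} yields
\begin{equation}\label{eq:up1}
r^dp^\phi(n,x)\le Cq_1(r)+C\,\E\,w(T,32\rho).
\end{equation}

Let $\mathcal E$ be an independent standard exponential variable and $\sigma=\rho\vee(2\rho^2/\mathcal E)$. Then
\[
w(s,2\rho)\le\bbP(\sigma\le s)\le w(s,\rho),\qquad \E e^{\rho^2/\sigma}\le2.
\]
By \eqref{eq:w} and Theorem \ref{tm:tail},
\begin{equation}\label{eq:up2}
\E\,w(T,32\rho)\le\bbP(T\ge16\sigma)\le w(b,\rho/9)+3\,\E[\Theta(\sigma);\ \sigma>9b].
\end{equation}
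Let $s>9b$ and $s\ge\rho$. Markov's inequality bounds $\frac nk\bbP(\xi\ge s/k)$ both by $1/2$ and by $\frac nk\E w(\xi,\rho/k)/w(s/k,\rho/k)$. Since $w(s/k,\rho/k)^k=e^{-\rho^2/s}$, we conclude that
\begin{equation}\label{eq:up3}
\E[\Theta(\sigma);\ \sigma>9b]\le2\max_{1\le k\le n}\Big(\frac12\wedge\frac nk\,\E\,w(\xi,\rho/k)\Big)^k.
\end{equation}

Fix $k$, and let $\mathcal K$ consist of $k$ and of the numbers $1,2,4,\dots$ not exceeding $k$. Then
\[
w(m,\rho/k)\le c_2\sum_{l\in\mathcal K}(\rho/l)^dg(m,\rho/l),\qquad 1\le m\le u.
\]
Indeed, if $\sqrt m\le\rho/k$, then the term $l=k$ suffices. Otherwise we take the smallest $l\in\mathcal K$ with $\rho/l\le\sqrt m$. It satisfies $\rho/l\ge\rho\wedge(\sqrt m/2)\ge\sqrt m/(64A_0)$, so the corresponding term is bounded below by a constant. It follows that
\[
\frac nk\,\E\,w(\xi,\rho/k)\le\frac{c_2}k\sum_{l\in\mathcal K}l\,q_l(\rho)\le3c_2\max_{l\le k}q_l(\rho).
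\]
Hence the maximum in \eqref{eq:up3} does not exceed $Q_n^{3c_2,1/2}(\rho)$. The upper bound follows from \eqref{eq:q1}, \eqref{eq:up1}, \eqref{eq:up2} and Lemma \ref{lm:absorb}.

\smallskip\noindent\textit{Complete Bernstein functions.} Only the upper bound is left to prove. Let $f(y)=\E[z^{R-1};R\ge y]$, so that $\bbP(\xi\ge y)\le ef(y)$ and $nf(y)\le b/y$. We claim that $\Theta(s)\le e\,nf(s/3)$ for $s>9b$. This is obvious for $n=1$. If $n\ge2$, then $z>0$ and $b\ge n\E z^R\ge n/2$, so $s/3\ge n$. By Lemma \ref{lm:convex},
\[
\Big(\frac{en}kf(s/k)\Big)^k\le e\,nf(s/3)\Big(\frac{en}kf\big(s/(3k)\big)\Big)^{k-1}\le e\,nf(s/3)\Big(\frac{3eb}s\Big)^{k-1},
\]
and the claim follows. Since $z^{m-1}\le Cr^dm^{-d/2}$, we obtain
\[
\E[\Theta(\sigma);\ \sigma>9b]\le e\,n\,\E\big[z^{R-1}w(3R,\rho)\big]\le Cnr^dj(\rho/3).
\]
We insert this in \eqref{eq:up2} and \eqref{eq:up1}, and we use the monotonicity of $j$.
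\end{proof}

\section{Estimates without dilation}\label{sec:sharp}

In this section we characterise the validity of \eqref{eq:sharp}, and constants may depend on $\phi$. We denote the right-hand side of \eqref{eq:sharp} by $I_n(x)$, and we put
\[
K(u)=\int_0^1y^{d/2}\phi'(y/u)\,dy,\qquad u\ge1.
\]
The function $K$ is non-decreasing.

\begin{TM}\label{tm:sharp}
We always have $p^\phi(n,x)\le CI_n(x)$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $p^\phi(n,x)\asymp I_n(x)$ for all $n\in\N$ and $x\in\Z^d$.
\item[(b)] $p^\phi(1,x)\asymp I_1(x)$ for all $x\in\Z^d$.
\item[(c)] There are $c,\delta>0$ such that $K(Au)\ge cA^\delta K(u)$ for all $A,u\ge1$.
\end{enumerate}
In particular, they hold if $\phi'(\lambda/A)\ge cA^\delta\phi'(\lambda)$ for all $A\ge1$ and $\lambda\in(0,1]$.
\end{TM}
\begin{proof}
Let $\gamma=d/2+1$. For $m\in\N$ and $u\ge1$ we have
\[
\int_0^{1/u}\lambda^{d/2}(1-\lambda)^{m-1}d\lambda\asymp(m+u)^{-\gamma},
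\]
because $(1-\lambda)^{m-1}$ is at least $1/e$ for $\lambda\le1/m$, and at most $e^{1-\lambda m}$ on $(0,1]$. By \eqref{eq:gen},
\begin{equation}\label{eq:IK}
I_n(x)\asymp\E\big[\tau_n(\tau_n+1\vee|x|^2)^{-\gamma}\big],\qquad K(u)\asymp\E\big[R(1+R/u)^{-\gamma}\big].
\end{equation}
The first assertion follows, since $p(m,x)\le Cm(m+1\vee|x|^2)^{-\gamma}$ by \eqref{eq:gauss}. Clearly (a) implies (b).

Assume (b). Then $p^\phi(1,x)\ge c|x|^{-d-2}K(|x|^2)$ for $x\ne0$. For $r\ge1$,
\[
\sum_{|x|\le r}|x|^2p(m,x)\le m\wedge Cr^{d+2}m^{-d/2}\le Cm(1+m/r^2)^{-\gamma}.
\]
We average over $m$ with weights $a_m$, take $r=2^l$, and split the sum into dyadic annuli. This gives $s_l:=\sum_{i=0}^{l-1}K(4^i)\le c_1K(4^l)$ for $l\ge1$, and so $s_{l+1}\ge(1+1/c_1)s_l$. Therefore
\[
K(4^l)\ge c_1^{-1}(1+1/c_1)^{l-i-1}K(4^i),\qquad 0\le i<l,
\]
and (c) follows by monotonicity.

Assume (c), and let $H(v)=\E[R^{-d/2};R\ge v]$ for $v\ge1$. Splitting the expectation in \eqref{eq:IK} at $R=v$, we get $K(Av)\le c_2(K(v)+(Av)^\gamma H(v))$, where $c_2$ does not depend on $A\ge1$. We choose $A$ so that $K(Av)\ge2c_2K(v)$ for all $v\ge1$. Then $K(v)\le(Av)^\gamma H(v)$, which means that $\E[R(R+v)^{-\gamma}]\le CH(v)$. Consequently, for every $t\ge0$,
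\[
\E\big[R(R+t)^{-\gamma};\ R+t\ge v\big]\ge c\,\E\big[R(R+t+v)^{-\gamma}\big].
\]
Indeed, this is obvious for $t\ge v$, and for $t<v$ the left-hand side is at least $2^{-\gamma}H(v)$. We put $t=\tau_{n-1}$ and apply \eqref{eq:size} to both sides, which yields
\[
\E\big[\tau_n^{-d/2};\ \tau_n\ge v\big]\ge c\,\E\big[\tau_n(\tau_n+v)^{-\gamma}\big].
\]
For $v=A_0^2(1\vee|x|^2)$ the left-hand side is at most $e\,\E\,g(\tau_n,A_0|x|)$. Now (a) follows from Lemma \ref{lm:red} and \eqref{eq:IK}.
\end{proof}

The substitution $y=\phi(\lambda)$ shows that
\begin{equation}\label{eq:Iy}
I_n(x)=n\int_0^{\phi(1\wedge|x|^{-2})}\big(\phi^{-1}(y)\big)^{d/2}(1-y)^{n-1}dy.
\end{equation}

\begin{COR}\label{cor}
Suppose that $\phi$ satisfies the left inequality in \eqref{eq:scaling}, and put $r_n=(\phi^{-1}(1/n))^{-1/2}$. Then $p^\phi(n,x)\asymp r_n^{-d}$ for $|x|\le r_n$, while for $|x|\ge r_n$ Theorem \ref{tm:off} applies with $b\asymp n|x|^2\phi(|x|^{-2})$. If $\phi$ satisfies both inequalities in \eqref{eq:scaling}, then \eqref{eq:CS} holds.
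\end{COR}
\begin{proof}
We fix $A$ with $c_*A^{\alpha_*}\ge2$. By concavity, $(A-1)\lambda\phi'(\lambda)\ge\phi(A\lambda)-\phi(\lambda)\ge\phi(\lambda)$ for $\lambda\le1/A$. Since also $\lambda\phi'(\lambda)\le\phi(\lambda)$ and $\phi'(1)>0$, we have $\lambda\phi'(\lambda)\asymp\phi(\lambda)$ on $(0,1]$.

Further, $\phi^{-1}(y')\le C(y'/y)^{1/\alpha_*}\phi^{-1}(y)$ for $0<y\le y'\le1$. Hence \eqref{eq:Iy} gives $I_n(x)\asymp nY(\phi^{-1}(Y))^{d/2}$ with $Y=\phi(1\wedge|x|^{-2})\wedge n^{-1}$, and this is the right-hand side of \eqref{eq:CS}. In particular $p^\phi(n,x)\le Cr_n^{-d}$.

For $|x|\le r_n$, Lemma \ref{lm:red} and Lemma \ref{lm:G} with $u=r_n^2$ give
\[
p^\phi(n,x)\ge c\,w(c\,r_n^2,A_0r_n)\,r_n^{-d}.
\]
This is at least $c\,r_n^{-d}$ for large $n$. In the finitely many remaining cases we use $p^\phi(n,x)>0$. Finally, the right inequality in \eqref{eq:scaling} implies $\phi'(\lambda/A)\ge cA^{1-\alpha^*}\phi'(\lambda)$, so Theorem \ref{tm:sharp} yields \eqref{eq:CS}.
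\end{proof}

The last assertion of the corollary, and the upper bound for $|x|\le r_n$, are known from \cite{CS,GT}.

\section{Examples and extensions}\label{sec:ex}

\subsection{A slowly varying function}
The function $\phi(\lambda)=\log2/\log(1+1/\lambda)$ is a complete Bernstein function, being the reciprocal of a Stieltjes function \cite[Thm.~7.3]{SSV}. Its derivative is regularly varying at zero with index $-1$, so Theorem \ref{tm:sharp} applies. Since $\phi^{-1}(y)\asymp2^{-1/y}$ on $(0,1]$, we get for all $n$ and $x$
\[
p^\phi(n,x)\asymp n\int_0^{\phi(1\wedge|x|^{-2})}2^{-d/(2y)}(1-y)^{n-1}dy.
\]
At $x=0$, Laplace's method gives $p^\phi(n,0)\asymp n^{1/4}\exp(-\sqrt{2dn\log2})$.

\subsection{The dilation and the multiple jumps are necessary}
Let $\phi(\lambda)=(1-e^{-\lambda})/(1-e^{-1})$, so that $a_m=1/((e-1)m!)$. For $x\ne0$, the number $(e-1)p^\phi(1,x)$ is the coefficient of $\prod_iz_i^{x_i}$ in $\prod_i\exp((z_i+z_i^{-1})/2d)$. Thus
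\[
p^\phi(1,x)\asymp\prod_{i=1}^d\frac{(2d)^{-|x_i|}}{|x_i|!}.
\]
Let $d\ge2$ and let $e_1,e_2$ be the first two unit vectors. The points $5le_1$ and $3le_1+4le_2$ have the same norm, but at these points $\log p^\phi(1,\cdot)$ equals $-5l\log l+O(l)$ and $-7l\log l+O(l)$, respectively. So no function of $|x|$ is comparable to $p^\phi(1,x)$.

The same $\phi$ violates \eqref{eq:offCBF} in every dimension. Given $A\ge1$, we fix an integer $N>2A$ and take $x=Nne_1$. Since $\phi'\le2$, we have $n\phi(|x|^{-2})\le1$ and $b\le2n$. Hence $w(b,|x|/A)=0$, and $nj(|x|/A)\le n\sum_{m\ge2n}a_m$ decays faster than exponentially in $n$. On the other hand, $p^\phi(n,x)\ge p^\phi(1,Ne_1)^n$.

\subsection{Graphs}
Consider a Markov chain on a graph, with kernel $p(m,x,y)$ with respect to a measure. Let $V(x,r)>0$ be the measure of the closed ball of radius $r$ around $x$, and suppose that $V(x,2r)\le CV(x,r)$. For $\beta>1$ put
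\[
g_x(s,r)=\frac{1}{V(x,s^{1/\beta})}\exp\Big(-\Big(\frac{r^\beta}s\Big)^{1/(\beta-1)}\Big)\one_{\{s\ge r\}}.
\]

\begin{TM}
Suppose that $p(m,x,y)$ satisfies the sub-Gaussian estimates, that is, \eqref{eq:gauss} with $g_x$ in place of $g$ and $\operatorname{dist}(x,y)$ in place of $|x|$. Then for every $\phi$ as in Theorem \ref{tm:lower}
\[
\E\,p(\tau_n,x,y)\simeq\int_0^\infty g_x\big(s,\operatorname{dist}(x,y)\big)\,\pi_n(s)\,\frac{ds}s.
\]
The constants in $\simeq$ depend only on $\beta$ and on the constants in the assumptions.
\end{TM}
\begin{proof}
We have $g_x(s,r)=v(s)\widetilde w(s,r)$, where $v(s)=1/V(x,s^{1/\beta})$. The pair $(v,\widetilde w(\cdot,r))$ is admissible, and $\widetilde w$ is non-increasing in $r$ and satisfies \eqref{eq:w}. No other property of $g$ was used in Lemma \ref{lm:red} or in Theorems \ref{tm:lower} and \ref{tm:upper}.
\end{proof}

\subsection{Continuous time}
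Let $T_t$ be any subordinator, with Laplace exponent $\phi$ and L\'evy measure $\mu$. No normalisation is imposed here. Away from the origin, the corresponding subordinate Brownian motion in $\mathbb R^d$ has density
\[
h(t,x)=\E\big[(4\pi T_t)^{-d/2}e^{-|x|^2/4T_t};\ T_t>0\big].
\]
We put $\Pi_t(s)=e^{-t\phi(1/s)}$ if $t\phi'(1/s)\ge s$, and otherwise
\[
\Pi_t(s)=e^{-t\phi(1/s)}\sup_{k\ge1}\Big(\frac tk\int_{[s/k,\infty)}e^{-y/s}\mu(dy)\Big)^k.
\]

\begin{TM}
For all $t>0$ and $x\ne0$, with constants depending only on $d$,
\[
c\int_0^\infty s^{-d/2}e^{-|x|^2/2s}\,\Pi_t(s)\,\frac{ds}s\le h(t,x)\le C\int_0^\infty s^{-d/2}e^{-|x|^2/128s}\,\Pi_t(s)\,\frac{ds}s.
\]
\end{TM}
\begin{proof}
We apply Propositions \ref{prop:lower} and \ref{prop:upper} with $R=T_{t/n}$, $v(s)=s^{-d/2}$ and $W(s)=e^{-|x|^2/4s}$. As $\tau_n$ has the law of $T_t$, we obtain the assertion with $\pi_n$ in place of $\Pi_t$. Here $n\psi=t\phi$, so $\Lambda_n$ does not depend on $n$, and $\pi_n=\Pi_t$ on $\Lambda_n$.

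By \cite[Cor.~8.9]{Sato}, $n\E f(T_{t/n})\to t\int f\,d\mu$ for every bounded continuous $f$ that vanishes near zero. Hence $n\bbP_s(R_1\ge s/k)\to t\int_{[s/k,\infty)}e^{-y/s}\mu(dy)$ unless $s/k$ is an atom of $\mu$. For $s\notin\Lambda_n$, the $k$th term in \eqref{eq:pi2} is at most $(t\phi'(1/s)/s)^k$, which tends to zero as $k\to\infty$, uniformly in $n$. Thus $\pi_n(s)\to\Pi_t(s)$ for all but countably many $s$. Since $\pi_n\le1$, dominated convergence finishes the proof.
\end{proof}

\section{Appendix}

\begin{LM}\label{lm:block}
Let $R_1,\dots,R_n\ge1$ be independent and identically distributed, with sum $\tau_n$. Then for $t>0$ and $1\le k\le n$
\[
\E\,w(\tau_n,t)\ge\Big(\frac1{22}\Big(1\wedge\frac nk\,\E\,w(R_1,t/k)\Big)\Big)^k.
\]
\end{LM}
\begin{proof}
Let $f(s)=w(s,t/k)$ and $N=\lfloor n/k\rfloor\ge n/2k$. By the Cauchy--Schwarz inequality, $w(s_1+\dots+s_k,t)\ge f(s_1)\cdots f(s_k)$. Using $k$ disjoint blocks of $N$ variables, we get $\E w(\tau_n,t)\ge(\E f(\tau_N))^k$.

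The function $f(s)/s$ is non-decreasing on $(0,(t/k)^2]$. So if $\tau_N\le(t/k)^2$, then $f(\tau_N)\ge\Sigma:=\sum_{i\le N}f(R_i)$. Otherwise $\tau_N\ge1\vee(t/k)^2\ge t/k$, and $f(\tau_N)\ge1/e$. In both cases $f(\tau_N)\ge e^{-1}(1-e^{-\Sigma})$. As $0\le f\le1$, we have $\E e^{-f(R_1)}\le1-\E f(R_1)/2$. Therefore
\[
\E f(\tau_N)\ge\frac1e\Big(1-\exp\Big(-\frac n{4k}\E f(R_1)\Big)\Big)\ge\frac1{8e}\Big(1\wedge\frac nk\E f(R_1)\Big).\qedhere
\]
\end{proof}

\begin{LM}\label{lm:absorb}
Let $D,D'>0$ and $\varepsilon,\varepsilon'\in(0,1)$. Suppose that $B\ge1\vee2^{d+1}D/D'$ and $\varepsilon^{B/2}\le\varepsilon'$. Then
\[
Q_n^{D,\varepsilon}(Br)\le C\,Q_n^{D',\varepsilon'}(r),\qquad r>0,
\]
where $C$ depends only on $d$, $B$, $D$, $D'$ and $\varepsilon'$.
\end{LM}
\begin{proof}
Let $k\le n$ and $l=\lceil k/B\rceil\le k$. Since $r/l\le Br/k$ and $j$ is non-increasing,
\[
q_l(r)\ge B\Big(\frac k{Bl}\Big)^{d+1}q_k(Br).
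\]
If $k\ge B$, then $Bl\le2k$. It follows that $D'q_l(r)\ge Dq_k(Br)$ and $(\varepsilon')^l\ge\varepsilon^k$, and hence
\[
\big(\varepsilon\wedge Dq_k(Br)\big)^k\le\big(\varepsilon'\wedge D'q_l(r)\big)^l.
\]
If $k<B$, then $l=1$ and $q_k(Br)\le B^dq_1(r)$. In this case
\[
\big(\varepsilon\wedge Dq_k(Br)\big)^k\le1\wedge DB^dq_1(r)\le C\big(\varepsilon'\wedge D'q_1(r)\big).\qedhere
\]
\end{proof}

\end{document}
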